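\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}}{\hfill$\Box$\medskip}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title{Groups of type $L_n(q)$ acting on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that $L_n(q)$ is a string C-group of rank $4$ for every $n\geq 5$ and every prime power $q$, which completes the list of the groups $L_n(q)$ with this property. When $n\geq5$, and $n$ is odd or $q$ is even, we also show that the highest rank of a regular polytope with group $L_n(q)$ is exactly $n-1$.
\end{abstract}

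\section{Introduction}

This paper concerns the ranks of the abstract regular polytopes whose automorphism group is a projective special linear group $L_n(q)$ of arbitrary dimension $n$.

Rank $3$ is well understood. By results of Nuzhin and of Conder \& Oliveros, every $L_n(q)$ with $n\geq5$ is the group of a regular polyhedron (see \cite[Section~3]{Lee}). Higher ranks have been studied in small dimensions. Leemans \& Schulte~\cite{LS07} proved that $L_2(q)$ is the group of a regular $4$-polytope just for $q=11$ and $19$, and the other groups with socle $L_2(q)$ were treated in \cite{LS09,CDL}. The work of Brooksbank \& Vicinsky~\cite{BV} shows that $L_3(q)$ is never the group of a regular polytope (see also \cite[Section~5]{Lee}). Brooksbank \& Leemans~\cite{BL16} proved the same for $L_4(q)$ with $q$ even, and found polytopes of rank $4$ for $L_4(q)$ with $q$ odd.

Polytopes of unbounded rank are known for symmetric and alternating groups \cite{FL,CFLM} and for orthogonal and symplectic groups \cite{BFL,BL19}. The latter are built from strings of reflections or transvections, which preserve a bilinear form and so do not give $L_n(q)$. The accounts in \cite{Br,Ch,Lee} record no family of rank greater than $3$ for $L_n(q)$ with $n\geq 5$. Our first result extends the theorem of \cite{LS07} to all dimensions.

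\begin{theorem}\label{four}
The group $L_n(q)$ is the automorphism group of a regular polytope of rank $4$ if and only if $n=2$ and $q\in\{11,19\}$, or $n=4$ and $q$ is odd, or $n\geq5$.
\end{theorem}

We obtain this as part of a study of all ranks.

\begin{theorem}\label{upper}
Let $n\geq5$. If $n$ is even and $q$ is odd, assume that $n\geq18$. Then every regular polytope with automorphism group $L_n(q)$ has rank at most $n-1$.
\end{theorem}

\begin{theorem}\label{lower}
Let $n\geq5$. There is a regular polytope of rank $r$ with automorphism group $L_n(q)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $-1$ is an $n$-th power in $\F_q$ and $3\leq r\leq n-1$, where $r\neq5$ if $q$ is even and $n$ is odd.
\item[(b)] $n$ is even, $q$ is odd and $3\leq r\leq n/2+1$.
\end{enumerate}
\end{theorem}

Thus, for $n\geq5$, the highest rank is exactly $n-1$ whenever $n$ is odd or $q$ is even. The same holds for even $n\geq18$ if $-1$ is an $n$-th power. If $n\geq 5$ and $n\equiv q\pmod2$, the set of ranks is $\{3,\ldots,n-1\}$, which confirms for these groups the conjecture of \cite{BL19} that it is an interval. Theorem~\ref{four} follows from Theorem~\ref{lower} and the results quoted for $n\leq4$. The cases that remain open are listed at the end of Section~\ref{norefl}.

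\section{Preliminaries}

We identify regular polytopes with string C-groups, as in McMullen \& Schulte~\cite{MS}. A group generated by involutions $\rho_0,\ldots,\rho_{r-1}$ is a {\em string C-group\/} of {\em rank\/} $r$ if $\rho_i$ and $\rho_j$ commute for $|i-j|\geq2$, and
\[\la\rho_i\mid i\in I\ra\cap\la\rho_i\mid i\in J\ra=\la\rho_i\mid i\in I\cap J\ra\]
for all $I,J$. Its {\em type\/} is $\{p_1,\ldots,p_{r-1}\}$, where $p_k$ is the order of $\rho_{k-1}\rho_k$. If the group is simple, then all $p_k>2$. Write $G_{[i,j]}=\la\rho_i,\ldots,\rho_j\ra$. By \cite[Proposition~2E16]{MS} and induction, the intersection property holds as soon as
\begin{equation}\label{ip}
G_{[i,j-1]}\cap G_{[i+1,j]}=G_{[i+1,j-1]}\qquad(0\leq i<j\leq r-1).
\end{equation}
For $j=i+1$ this just says that $\rho_i\neq\rho_j$.

We also use rank reduction \cite[Corollary~1.2]{BL19}: if $r\geq4$, all $p_k>2$ and $p_{r-3}$ is odd, then $\rho_0,\ldots,\rho_{r-4},\rho_{r-3}\rho_{r-1},\rho_{r-2}$ make the same group a string C-group of rank $r-1$. Iteration gives the following.

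\begin{lemma}\label{reduce}
If a non-abelian simple group is a string C-group of rank $r$, with $p_k$ odd for all $k\geq k_0\geq1$, then it is a string C-group of every rank $r'$ with $k_0+2\leq r'\leq r$.
\end{lemma}

For a vector $v$ and a linear functional $f$, the map $u\mapsto f(u)v$ is denoted by $v\otimes f$. The characteristic of the field at hand is $p$.

\section{The submodule structure of a string}

Let $V$ be a space of dimension $n$ over an algebraically closed field $K$. A {\em string\/} is a sequence $g_0,\ldots,g_{r-1}$ in $GL(V)$ such that $g_i^2=1$, and $g_i$ commutes with $g_j$ exactly when $|i-j|\neq1$. Put
\[A_i=\la g_j\mid j<i\ra,\qquad B_i=\la g_j\mid j>i\ra,\qquad G_i=A_iB_i.\]
In this section $n\geq2$ and the string acts irreducibly. We may reverse it or pass to $V^*$.

If $X$ is a $B_s$-invariant subspace, then the span $A_iX$ is $G_i$-invariant for $i\geq s$. On the other hand, no nonzero proper subspace is invariant under two different $G_i$. So the spaces $A_iX$ increase strictly until they reach $V$. This is the argument by which rank is compared with dimension for real realizations (see McMullen~\cite{McM}).

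A {\em chain\/} is an ascending or descending sequence $X_1,\ldots,X_{r-2}$ of nonzero proper subspaces in which $X_i$ is $G_i$-invariant. If $r\geq n$, then along an ascending chain $\dim X_i-i$ is non-decreasing, with values in $\{0,1\}$. The same holds for $\codim X_i-i$ along a descending chain. The value $1$ can occur only if $r=n$.

\begin{lemma}\label{vertex}
If $r\geq n$, then a subspace on which $G_k$ acts by scalars has dimension at most $1$.
\end{lemma}
\begin{proof}
Let $Z$ be such a subspace of dimension $2$. It contains no eigenvector of $g_k$, so $\dim(Z+g_kZ)=4$. For an interval $I$ containing $k$, put $Z_I=\la g_i\mid i\in I\ra Z$. Each $g_j$ with $j$ at distance at least $2$ from $I$ is scalar on $Z_I$. So if $Z_I\neq V$, we can enlarge $Z_I$ by adding an adjacent index to $I$; and $Z_I=V$ forces $|I|\geq r-2$. Hence $n\geq4+(r-3)>r$.
\end{proof}

\begin{lemma}\label{copies}
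Let $s\leq r-2$, and let $X$ be an irreducible $B_s$-submodule with $A_{r-2}X=V$. Then, for some $k$ with $s<k\leq r-2$, there is an irreducible $B_{k-1}$-submodule $T$ of $X$ such that $g_k,\ldots,g_{r-1}$ is a string on $T$, the group $B_k$ is reducible on $T$, and $A_{k-1}X$ is a direct sum of at least $k-s$ copies of $T$.
\end{lemma}
\begin{proof}
Let $j\geq s$ be least with $A_jX=V$. As a $B_j$-module, $V$ is a sum of copies of $X$, so every linear relation among elements of $B_j$ that holds on $X$ holds on $V$. Thus $g_{r-1}$ is not scalar on $X$, and $g_{j+1},\ldots,g_{r-1}$ is a string on $X$. Let $h>s$ be least such that $g_h,\ldots,g_{r-1}$ is a string on $X$; then $h\leq j+1$. On $X$ the group $B_{h-1}$ commutes with the other generators of $B_s$. Hence $X$ is a sum of copies of an irreducible $B_{h-1}$-module $T$, and $\dim T\geq2$.

Let $k\geq h$ be greatest with $B_{k-1}$ irreducible on $T$; then $k\leq r-2$. If $k>j+1$, Burnside's theorem shows that $g_{j+1}$ is a linear combination of elements of $B_{j+1}$ on $T$, and hence on $V$. It would then commute with $g_j$. So $k-1\leq j$, and $A_sX,\ldots,A_{k-1}X$ are strictly increasing sums of copies of $T$.
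\end{proof}

\begin{lemma}\label{plusone}
We have $r\leq n+1$, and $r\leq n$ if $B_0$ is reducible.
\end{lemma}
\begin{proof}
We prove the second claim by induction on $n$. Passing to $V^*$ if necessary, choose an irreducible $B_0$-submodule $X$ of dimension at most $n/2$. If $A_{r-2}X\neq V$, then $A_0X,\ldots,A_{r-2}X,V$ have distinct dimensions, so $r\leq n$. Otherwise apply Lemma~\ref{copies} and put $\tau=\dim T\geq2$. By induction $r-k\leq\tau$, so $r\leq k+\tau\leq\max(k,2)\tau\leq n$.

If $B_0$ is irreducible, apply this to $g_1,\ldots,g_{r-1}$. This is allowed because $B_1$ commutes with $g_0$ and so is reducible.
\end{proof}

From now on a {\em form\/} is a symmetric bilinear form. We find invariant forms by counting conditions, in the spirit of Scott~\cite{Sc}; invariant forms are also the obstruction in \cite{BV}. For a form $\beta$ define the alternating form
\[\gamma_j(u,v)=\beta(g_ju,v)-\beta(u,g_jv).\]
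Then $\beta$ is $g_j$-invariant if and only if $g_j$ is self-adjoint, that is, $\gamma_j=0$. Note that $\gamma_j(Y,V)=0$ if $g_j$ acts on $Y$ as a scalar $c$ and $\beta(Y,(g_j-c)V)=0$. Also, a nonzero map $v\otimes f$ is self-adjoint if and only if $\beta(v,\cdot)\in Kf$. We say that a requirement {\em costs\/} $c$ conditions on a space of forms if it holds on a subspace of codimension at most $c$. The cost of $g_j$ is that of $\gamma_j=0$.

\begin{lemma}\label{count}
(a) Let $P_1\subset\cdots\subset P_k$ and $Q_1\supset\cdots\supset Q_k$ be subspaces with $\dim P_l+\dim Q_l=n$. The forms with all $\beta(P_l,Q_l)=0$ make up a space of dimension at least $\sum\binom{d+1}2$, summed over the dimensions $d$ of the factors of $0\subset P_1\subset\cdots\subset P_k\subset V$.

(b) Suppose that $\gamma_j(Y,V)=0$ throughout a space of forms, where $Y$ has codimension $c\geq1$. If $c\leq2$, then $g_j$ costs $c-1$ conditions. The same holds for $c=3$, provided that $Y$ is $g_j$-invariant and that $p\neq2$ or $g_j$ is non-trivial on $V/Y$.
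\end{lemma}
\begin{proof}
In (a) there is equality if $V=P_l\oplus Q_l$ for all $l$. Such pairs of flags are dense among all pairs, and the dimension of a kernel is upper semicontinuous. In (b), $\gamma_j$ lies in $\Lambda^2(V/Y)^*$, which settles $c\leq2$. For $c=3$, use $\gamma_j(g_ju,g_jv)=-\gamma_j(u,v)$. Under our hypothesis, $g_j$ does not act as $-1$ on the $3$-dimensional space $\Lambda^2(V/Y)^*$.
\end{proof}

\section{$L_n(q)$ acting on polytopes of high rank}

Our aim is to show that an irreducible string with $r\geq n\geq5$ has a nonzero invariant form. {\em In Lemmas~\ref{chain} to~\ref{bad} we assume that $g_0,\ldots,g_{r-1}$ is a counterexample.} Its reverse and its dual are then counterexamples too.

\begin{lemma}\label{chain}
For some $\ep_0=\pm1$, the spaces $A_i(g_0-\ep_0)V$, $1\leq i\leq r-2$, form a chain.
\end{lemma}
\begin{proof}
One of the spaces $(g_0\pm1)V$ contains an irreducible $B_1$-submodule $X$ of dimension at most $n/2$. Suppose first that $A_{r-2}X=V$. Lemmas~\ref{copies} and~\ref{plusone} give, with $\tau=\dim T\geq2$,
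\[\max(k-1,2)\,\tau\leq n\leq r\leq k+\tau.\]
So either $n=r=5$ and $(k,\tau)=(3,2)$, or $n=r=6$ and $(k,\tau)=(4,2)$ or $(3,3)$. In each case $A_{k-1}X=S\otimes T$ with $\dim S=k-1$, where $A_{k-1}$ acts on $S$ and $B_{k-1}$ on $T$. We construct an invariant form, using the fact that two involutions of a plane always have one.

Let $n=5$. The map $g_3g_4-g_4g_3$ is invertible on $S\otimes T$ and zero on the quotient, so its kernel is a $G_2$-invariant complement $Kz$. On $S\otimes T$ take a nonzero product form $\beta$ invariant under $G_2$. The algebra $K[g_0]\otimes K[g_4]$ is its own centralizer on $S\otimes T$, and its elements are self-adjoint. Write $g_2=\left(\begin{smallmatrix}h&u\\ f&d\end{smallmatrix}\right)$ on $(S\otimes T)\oplus Kz$, where $f\neq0$. Both $h$ and $u\otimes f$ centralize that algebra, so they are self-adjoint, and $\beta(u,\cdot)=cf$ for some $c$. Putting $\beta(z,S\otimes T)=0$ and $\beta(z,z)=c$ gives an invariant form.

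Let $n=6$. Reversing if necessary, we may assume that $g_0,g_1,g_2$ act on a tensor factor $S$ of dimension $3$, and $g_4,g_5$ on the other factor. Then $g_3\in C\otimes K[g_5]$, where $C$ is the centralizer of $g_0,g_1$ in ${\rm End}(S)$. On $S$ write $g_i=\pm1+a_i\otimes f_i$ for $i\leq2$. Each of these costs $2$ conditions on the $6$-dimensional space of forms on $S$. But $g_0$ and $g_2$ together cost only $3$: either their rank one parts are proportional, or both require $\beta(a_0,a_2)=0$. So $S$ has a nonzero $A_3$-invariant form $\beta$.

Now $a_0$ and $f_0$ are eigenvectors for $g_0$, $g_2$ and $C$, and hence not for $g_1$. So $a_0,a_1$ are independent, as are $f_0,f_1$, and $f_1(a_0)\neq0$. It follows that $C=K+K(a\otimes f)$, where $a$ spans $\ker f_0\cap\ker f_1$ and $\ker f=\la a_0,a_1\ra$. As $\beta(a,a_0)=\beta(a,a_1)=0$, all of $C$ is self-adjoint. A product form on $V$ is therefore invariant.

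Hence $A_{r-2}X\neq V$, and the $X_i=A_iX$ form a chain. It suffices to show that $g_0$ is scalar on $V/X_{r-2}$. We may assume that this space has dimension $2$, so that $\dim X_i=i$. Then $X_{r-2}+g_{r-2}X_{r-2}$ is a hyperplane, invariant under all $g_j$ with $j\neq r-3,r-1$. So it is moved by $g_{r-3}$ or $g_{r-1}$. Both commute with $g_0$, since $r\geq5$. Thus $g_0$ has two eigenlines in $V/X_{r-2}$ with the same eigenvalue.
\end{proof}

In particular, $U=(g_0-\ep_0)V$ has dimension at most $2$.

\begin{lemma}\label{end}
The elements $g_3,\ldots,g_{r-1}$ act on $U$ as scalars.
\end{lemma}
\begin{proof}
Put $x=g_0-\ep_0$ and $X_i=A_iU$. We may assume that $\dim U=2$, so $n=r$ and $\dim X_i=i+1$ for $1\leq i\leq r-1$. The planes $U$ and $g_1U$ of $X_2$ meet in a line $Kz$. This line is $G_2$-invariant and contains every eigenvector of $g_1$ in $U$. Hence $U=\la z,g_2z\ra$, and each $g_j$ with $j\geq4$ acts as a scalar $\delta_j$ on $U$, and so on $X_{j-1}$. Suppose that $g_3$ is not scalar on $U$.

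If $j\leq r-3$ and $u\in X_{j+2}\setminus X_{j+1}$, then $u,\ g_{j+2}u,\ g_{j+3}g_{j+2}u,\ldots$ span $V/X_{j+1}$. So $g_j$ acts on this quotient as a scalar $\ep_j$. Put $E_l=\bigcap_{j<l}\ker(g_j-\ep_j)$ for $l\leq r-2$, and $E_{r-1}=0$. For $j\geq4$ and $k\leq j-2$ we have $(g_j-\delta_j)(g_k-\ep_k)=0$, so $(g_j-\delta_j)V\subseteq E_{j-1}$. In particular $E_{r-2}\neq0$, and $E_1,\ldots,E_{r-2}$ is a chain with $\codim E_l=l+1$. The annihilators of the $E_l$ play the role of the $X_l$ in $V^*$. Let $K\psi\subset E_1^\perp$ be the line that corresponds to $Kz$.

We claim that the eigenvalue $\eta$ of $g_3$ on $z$ is also its eigenvalue on $\psi$. This is clear if $p=2$. Otherwise $g_3$ acts as $-\eta$ on $U/Kz$, and also on $X_2/U$, which is isomorphic to it by means of $g_1$. It has trace $0$ on $X_4/X_2$, because it moves $X_3$. So its trace on $V$ is $-\eta+(n-5)\ep_3$, the last term being absent if $n=5$. The same computation in $V^*$ proves the claim. It follows that $\pi=x(g_3+\eta)$ is a multiple of $z\otimes\psi$.

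By Lemma~\ref{count}, the forms with $\beta(X_l,E_l)=0$ for $2\leq l\leq r-2$ make up a space of dimension at least $n+3$. We impose the generators in order.
\begin{itemize}
\item The forms $\gamma_0$ and $\gamma_1$ vanish on $E_2$, and $g_0,g_1$ are non-trivial on $V/E_2$ (as $g_1$ moves $U$ and $E_1$). Each costs $2$ conditions. After this, $\beta(z,\cdot)$ lies in $E_1^\perp$ and in an eigenspace of $g_1$. So it lies in $K\psi$, and $\pi$ is self-adjoint.
\item The expression $\gamma_2(xu,v)=\beta(xg_2u,v)-\beta(u,xg_2v)$ is an alternating form on $V/E_1$, so one condition makes it zero. Then $\gamma_2$ vanishes on $U+E_3$. Here $U\cap E_3=0$, since $z$ is not an eigenvector of $g_2$. So $g_2$ costs $2$ conditions in all.
\item We have $\gamma_3(xu,v)=\beta(\pi u,v)-\beta(u,\pi v)=0$. As $\gamma_3$ is $g_1$-invariant, it vanishes on $U+g_1U=X_2$, and hence on $X_2\oplus E_4$. So $g_3$ costs $1$ condition.
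\item For $4\leq j\leq r-2$, $\gamma_j$ vanishes on $X_{j-1}\oplus E_{j+1}$, and $g_j$ costs $1$ condition. Finally $\gamma_{r-1}$ vanishes on the hyperplane $X_{r-2}$, so it is zero.
\end{itemize}
The sums here are direct because the string has no common eigenvector. The total cost is $7+(r-5)=n+2$, so a nonzero invariant form exists, a contradiction.
\end{proof}

Let $\delta_j$ be an eigenvalue of $g_j$ on $U$, for $2\leq j\leq r-1$. By Lemma~\ref{end}, the $B_1$-module $U$ has both a submodule and a quotient of dimension $1$ with these eigenvalues. Choose $\ep_0,\ldots,\ep_{r-3}$ in the same way from the other end of the string. For $1\leq l\leq r-2$ put
\[\begin{array}{ll}
U_l=\sum_{j<l}(g_j-\ep_j)V,\qquad&E_l=\bigcap_{j<l}\ker(g_j-\ep_j),\\[3pt]
W_l=\sum_{j>l}(g_j-\delta_j)V,&F_l=\bigcap_{j>l}\ker(g_j-\delta_j).
\end{array}\]
Since $U$ is both a submodule and a quotient of the $B_1$-module $V$, we have $F_1\neq0$ and $W_1\neq V$. Likewise $E_{r-2}\neq0$ and $U_{r-2}\neq V$. So all four sequences are chains. In particular $\dim U_1\leq2$, and as $n\geq5$, the new $\ep_0$ is the old one. Therefore $U_1\cap F_1\neq0$ and $E_1+W_1\neq V$, and similarly at the other end. So $U_l\cap F_l$ and $U_l+F_l$ are chains too, and their dimensions differ by at most $1$. Hence one of $U_l,F_l$ contains the other, and the same holds for $W_l,E_l$.

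Call $l$ {\em good\/} if $(g_k-\ep_k)(g_j-\delta_j)=0$ whenever $k<l<j$, and {\em bad\/} otherwise. Being good is equivalent to $U_l\subseteq F_l$, and also to $W_l\subseteq E_l$. For good $l$, a pair $(P_l,Q_l)$ with $P_l\in\{U_l,F_l\}$ and $Q_l\in\{W_l,E_l\}$ is {\em admissible\/} if $\dim P_l+\dim Q_l=n$. We also count $(0,V)$ as admissible for $l\leq0$, and $(V,0)$ for $l\geq r-1$.

\begin{lemma}\label{local}
Let $(P_{j\pm1},Q_{j\pm1})$ be admissible, with $P_{j-1}\subset P_{j+1}$, $Q_{j-1}\supset Q_{j+1}$ and $c=\dim P_{j+1}/P_{j-1}\leq3$. On any space of forms with $\beta(P_l,Q_l)=0$ for $l=j\pm1$, the generator $g_j$ costs $c-1$ conditions.
\end{lemma}
\begin{proof}
The form $\gamma_j$ vanishes on $Y=P_{j-1}\oplus Q_{j+1}$, which has codimension $c$. By Lemma~\ref{count} we may assume that $p=2$ and $(g_j-1)V\subseteq Y$. Then
\[(g_j-1)V\subseteq Y\cap P_{j+1}\cap Q_{j-1}=(P_{j-1}\cap Q_{j-1})+(P_{j+1}\cap Q_{j+1}).\]
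By Lemma~\ref{vertex}, each $P_l\cap Q_l$ is zero or a line. If it is a line, it is orthogonal to the hyperplane $P_l+Q_l$, so one condition makes it orthogonal to $V$. Thus two conditions give $\gamma_j=0$.
\end{proof}

\begin{lemma}\label{good}
Some index is bad.
\end{lemma}
\begin{proof}
Suppose that all are good. We first show that $\codim E_l\leq\dim F_l$ for all $l$. Otherwise let $j+1$ be the first index where this fails. Then $\dim F_l=l$ for $l\leq j+1$, $\codim E_l=l$ for $l\leq j$ (with $E_0=V$), and $\codim E_{j+1}=j+2$. So $Z=(g_j-\ep_j)E_j$ is a plane in $F_{j+1}$ on which $g_j=-\ep_j$. Clearly $j\neq0$. Also $j\neq1$, because $g_1$ moves $F_1\subset F_2$. The space $U_{j+1}+W_{j-1}$ is invariant under the whole string, so $F_{j+1}+E_{j-1}=V$. Comparing dimensions gives $Z=F_{j+1}\cap E_{j-1}$.

Let $p\neq2$. If $\delta_j=\ep_j$, then $F_{j+1}=F_{j-1}\oplus Z$. If $\delta_j=-\ep_j$, then $(g_j-\delta_j)F_{j+1}\subseteq Z$ is killed by $g_j-\delta_j$, so it is zero. Either way $g_j$ is scalar on $F_{j+1}/F_{j-1}$ and preserves $F_j$, which is impossible. If $p=2$, then the nonzero space $F_{j+1}\cap E_j$ lies in $Z$, and hence in $E_{j+1}$. So $F_{j+1}+E_{j+1}$ has codimension at least $2$. It contains $U_{j+1}+W_{j+1}$, contrary to Lemma~\ref{vertex} for $V^*$.

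This proves the inequality, and dually $\dim U_l\leq\codim W_l$. Take $(P_l,Q_l)=(U_l,E_l)$ as long as $\dim U_l=\codim E_l=l$, and $(P_l,Q_l)=(F_l,W_l)$ from then on. These pairs are admissible and nested. The $r-1$ factors $P_l/P_{l-1}$ have dimension $1$, except for $n-r+1\leq1$ of dimension $2$. By Lemma~\ref{count}, the forms with all $\beta(P_l,Q_l)=0$ make up a space of dimension at least $2n-r+1$. By Lemma~\ref{local}, the generators cost
\[\sum_{j=0}^{r-1}(\dim P_{j+1}/P_{j-1}-1)=2n-r\]
conditions. So a nonzero invariant form exists, a contradiction.
\end{proof}

\begin{lemma}\label{bad}
No index is bad.
\end{lemma}
\begin{proof}
Let $i$ be bad. Then $n=r$, and $F_i\subset U_i$ have dimensions $i,i+1$, while $W_i\supset E_i$ have codimensions $i,i+1$. Let $\pi=(g_k-\ep_k)(g_j-\delta_j)\neq0$ with $k<i<j$. Its image equals both $(g_j-\delta_j)U_i$ and $(g_k-\ep_k)W_i$, since these are lines. The first is $A_i$-invariant and the second is $B_i$-invariant. With the dual statement, this gives $\pi=z\otimes\psi$, where $z$ and $\psi$ are eigenvectors of $G_i$.

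As $z$ is not an eigenvector of any other $G_l$, we have $(k,j)=(i-1,i+1)$. So all the products with $j-k\geq3$ vanish, and $U_{l-1}\subseteq F_l$ for all $l$. A second bad index $l>i$ would give $U_{l-1}=F_l$ by dimensions, which is impossible. Hence there is only one bad index. For $l\neq i$, dimensions show that $P_l:=U_l=F_l$ and $Q_l:=W_l=E_l$ form an admissible pair. The forms with $\beta(P_l,Q_l)=0$ for all $l\neq i$ make up a space of dimension at least $n+3$.

Put $x=g_{i-1}-\ep_{i-1}$ and $y=g_{i+1}-\delta_{i+1}$. We claim that three conditions make $\pi$ self-adjoint and ensure that
\begin{gather}
\beta(F_i,W_i)=\beta(U_i,E_i)=0,\label{orth}\\
\beta(\pi u,v)=\beta(yu,xv)\quad\mbox{for all }u,v.\label{mixed}
\end{gather}
Since $z\in P_{i+1}\cap Q_{i-1}$, both $\beta(z,\cdot)$ and $\psi$ vanish on $P_{i-1}\oplus Q_{i+1}$, which has codimension $3$. So two conditions give $\beta(z,\cdot)\in K\psi$. If $\psi(u)=0$, then $yu\in E_i$ and $xu\in F_i$. So once (\ref{orth}) holds, both sides of (\ref{mixed}) are constant multiples of $\psi(u)\psi(v)$.

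If $p\neq2$, then $\pi^2\neq0$. So $\psi(z)\neq0$, $U_i=F_i\oplus Kz$ and $W_i=E_i\oplus Kz$. As $\psi$ kills $E_i+F_i$, (\ref{orth}) reduces to $\beta(F_i,E_i)=0$. This is one condition, on the pairing of the lines $F_i/P_{i-1}$ and $E_i/Q_{i+1}$. Then (\ref{mixed}) follows, since it holds for $u=v=z$. If $p=2$, then $G_i$ fixes $z$ and $\psi$. So $F_i=P_{i-1}\oplus Kz$, $E_i=Q_{i+1}\oplus Kz$, and $\psi$ kills $U_i+W_i$. Now (\ref{orth}) is automatic and (\ref{mixed}) is one condition. This proves the claim.

By (\ref{orth}) and (\ref{mixed}), $\gamma_{i-1}$ vanishes on $E_i+yV=W_i$. It also vanishes on $P_{i-2}$. If $u\in P_{i-2}\cap W_i$, then $xu\in P_{i-2}\cap Kz=0$, so $u\in P_{i-2}\cap E_i=0$. Hence $g_{i-1}$ costs one condition, and none if $i=1$. Symmetrically, $g_{i+1}$ costs one condition, and none if $i=r-2$. Lemma~\ref{local} covers the other generators. Altogether $g_i$ costs $2$, the generators $g_0$ and $g_{r-1}$ cost nothing, and the other $r-3$ cost $1$ each. The total is $3+2+(r-3)=n+2$, and again a nonzero invariant form exists.
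\end{proof}

Lemmas~\ref{good} and~\ref{bad} show that there is no counterexample.

\begin{theorem}\label{form}
An irreducible string with $r\geq n\geq5$ preserves a nonzero symmetric bilinear form.
\end{theorem}

To pass to $L_n(q)$ we must allow for signs. A {\em projective string\/} is a sequence with $g_i^2=1$ in which $g_ig_j=\pm g_jg_i$ holds exactly when $|i-j|\neq1$.

\begin{lemma}\label{proj}
An irreducible projective string in dimension $n\geq2$ has $r\leq n+4$, and $r\leq4$ if $n\leq3$. If it is not a string, then $p\neq2$, $n$ is even and $r\leq n/2+8$.
\end{lemma}
\begin{proof}
We use induction on $n$. By Lemma~\ref{plusone} we may assume that $p\neq2$ and that two generators anticommute. Every subspace invariant under both has even dimension. The element $(g_0g_1)^2$ is not scalar and commutes with $B_2$. If $n=2$, then $B_2$ is abelian and $r\leq4$. In general $B_2$ has an irreducible submodule $X$ of dimension at most $n/2$. The spaces $A_iX$, $i\geq2$, are again $G_i$-invariant. Let $j\geq2$ be least with $A_jX=V$.

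If $j\geq r-2$, then $A_2X,\ldots,A_{r-3}X$ have distinct dimensions less than $n$, and at most two of these are odd. So $r\leq n/2+5$.

Let $j\leq r-3$. As a $B_j$-module, $V$ is a sum of twists of $X$ by sign characters, so $g_{j+1},\ldots,g_{r-1}$ is a projective string on $X$. Let $k\geq3$ be least such that $g_k,\ldots,g_{r-1}$ is one; then $k\leq j+1$. Now $X$ is a sum of twists of an irreducible $B_{k-1}$-module $T$, and so are the strictly increasing spaces $A_2X,\ldots,A_{k-1}X$. Moreover $g_k,\ldots,g_{r-1}$ is a projective string on $T$. With $\tau=\dim T$ we have $2\leq\tau\leq n/2$ and $(k-2)\tau\leq n$. Induction gives $r\leq n/\tau+\tau+6\leq n/2+8$, which is at most $n+4$ for $n\geq8$. For $n=4,6$ we have $\tau\leq3$, so $r\leq k+4\leq n/2+6\leq n+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Suppose that $L_n(q)$ is a string C-group of rank $r\geq n$. Over the algebraic closure of $\F_q$, lift its generators to matrices $g_i$ with $g_i^2=1$. They form an irreducible projective string, which is a string by Lemma~\ref{proj}. The commutator subgroup of $\la g_0,\ldots,g_{r-1}\ra$ is $SL_n(q)$, and this preserves no nonzero bilinear form. This contradicts Theorem~\ref{form}.
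\end{proof}

\section{The polytopes of rank up to $n-1$}

Let $n\geq5$ and $N=n+1$. The group $\Sym(N)$ permutes the basis $e_1,\ldots,e_N$ of $\F_q^N$, and $V$ now denotes the hyperplane of vectors with coordinate sum zero. Take $b=0$ if $q=p$, and otherwise any $b$ with $\F_p(b)=\F_q$. Then $\lambda=1+3b\neq0$. Put $\sigma=e_1^*+e_2^*+e_3^*$ and
\begin{gather*}
s_0=1-v\otimes\varphi,\qquad v=2e_1-e_2-e_3,\qquad\varphi=e_1^*+b\sigma,\\
s_1=(1\,2)(3\,4),\qquad s_2=(2\,3)(4\,5),\qquad s_i=(i+2\;\;i+3)\quad(3\leq i\leq n-2).
\end{gather*}
The permutations $s_i$ are among the representations of $\Sym(N)$ classified by Fernandes, Leemans \& Mixer~\cite{FLM}. As $\varphi(v)=2$, the map $s_0$ is an involution of determinant $-1$. It preserves $V$ and commutes with $s_i$ for $i\geq2$.

\begin{lemma}\label{gen}
The group $\Gamma=\la s_0,\Alt(N)\ra$ induces on $V$ a group containing $SL(V)$.
\end{lemma}
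\begin{proof}
Let $u=e_1-e_2$. Let $T$ be the additive group of all $f\in V^*$ such that $f(u)=0$ and $1+u\otimes f$ is induced by $\Gamma$. It is invariant under the elements of $\Gamma$ that send $u$ to $\pm u$. Put $R=\{c\in\F_q\mid c(e_3^*-e_4^*)\in T\}$.

On $\la e_1,e_2,e_3\ra$, the element $s_0(2\,3)$ acts as
\[y\mapsto-y+\sigma(y)\bigl(-2be_1+(1+b)(e_2+e_3)\bigr).\]
Multiplying $s_0(2\,3)(4\,5)$ by its conjugate under $(1\,2)(4\,5)$ therefore gives $\lambda\sigma\in T$. Applying $(1\,2)(3\,4)$ and subtracting, we get $\lambda\in R$.

Some conjugate of $s_0$ equals $1-(2e_3-e_4-e_5)\otimes\varphi'$, where $\varphi'=e_3^*+b(e_3^*+e_4^*+e_5^*)$. It fixes $u$. Applying it to $c(e_6^*-e_4^*)$ with $c\in R$ shows that $c\varphi'\in T$, and applying $(1\,2)(5\,6)$ then shows that $cb\in R$. Hence $R=\F_q$. The coefficients of $\varphi'$ have sum $\lambda\neq0$, so $T$ contains the span of $e_3^*,\ldots,e_N^*$. Thus $\Gamma$ induces all transvections with centre $u$, and so all those with centre $e_k-e_N$. These include the elementary matrices for a basis of $V$.
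\end{proof}

\begin{lemma}\label{head}
The only permutations in $H=\la s_0,s_1,s_2\ra$ are those of $\la s_1,s_2\ra$.
\end{lemma}
\begin{proof}
They lie in $\Sym(5)$. The group $\la s_1,s_2\ra$ is that of the pentagon $1,2,4,5,3$. Let $\alpha$ be the form given by its adjacency matrix, and $\iota$ the standard form, both restricted to $V\cap\la e_1,\ldots,e_5\ra$. The form $\beta=(3+4b)\iota+\lambda\alpha$ satisfies $\beta(v,\cdot)=5\varphi$, so it is $H$-invariant. Hence the permutations in $H$ preserve $\alpha$.

Any larger subgroup of $\Sym(5)$ than $\la s_1,s_2\ra$ contains $\Alt(5)$ or $(2\,4\,3\,5)$, and so has an element taking $(1,2,4)$ to $(1,4,3)$. But $\alpha(e_1-e_2,e_1-e_4)=0$, whereas $\alpha(e_1-e_4,e_1-e_3)=-1$.
\end{proof}

\begin{lemma}\label{descend}
Let $\la\rho_0,\ldots,\rho_{r-1}\ra\leq GL_N(q)$ be a string C-group of rank $r\geq3$ that induces on $V$ a group containing $SL(V)$, with determinants $\pm1$. Suppose that $\rho_1,\ldots,\rho_{r-1}$ are permutations, and that $G_{[0,r-2]}$ permutes a non-empty set of basis vectors and preserves the span of the others. If $-1$ is an $n$-th power in $\F_q$, then $L_n(q)$ is a string C-group of the same type.
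\end{lemma}
\begin{proof}
The image in $PGL(V)$ is $L_n(q)$. Suppose that $g\in G_{[0,r-2]}$ agrees on $V$ with $c\theta$, where $c$ is a scalar and $\theta$ a permutation. Take $e_k$ in the given set, with $ge_k=e_l$. Then $e_k^*=c\,e_l^*\theta$ on $V$, so $c=1$ and $\theta e_k=e_l$. Hence $g=\theta$ on $\F_q^N$. It follows that $G_{[0,r-2]}$ and $G_{[1,r-1]}$ embed in $PGL(V)$, and that their images meet in the image of their intersection. So (\ref{ip}) is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(a)]
Rank $3$ is known. In the other cases we verify (\ref{ip}) and generation, and then apply Lemma~\ref{descend}.

{\em Rank $n-1$, and ranks $r\geq6$.} Take $\rho_i=s_i$. For $j\geq3$ we have $G_{[1,j]}=\Sym(j+3)$ and $G_{[2,j]}=\la(2\,3)\ra\times\Sym\{4,\ldots,j+3\}$. For $j\geq2$ the group $G_{[0,j-1]}$ fixes $e_{j+3}$. The stabilizer of $j+3$ in $G_{[i+1,j]}$ is $G_{[i+1,j-1]}$, unless $j=3$ and $i\leq1$. The case $(i,j)=(0,3)$ of (\ref{ip}) is Lemma~\ref{head}, and the case $(1,3)$ holds because $(2\,3)\notin\la s_1,s_2\ra$. Lemma~\ref{gen} gives generation. The type is $\{p_1,5,6,3,\ldots,3\}$, so Lemma~\ref{reduce} supplies all $r\geq6$.

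{\em Rank $4$.} Take $\rho_0=s_0$, $\rho_1=s_1$, $\rho_2=s_2w$ and $\rho_3=(5\,6)(7\,8)\cdots$, where $w=(6\,7)(8\,9)\cdots$ and the products continue as far as $N$ allows. Since $(\rho_1\rho_2)^5=w$, we have $G_{[1,2]}=\la s_1,s_2\ra\times\la w\ra$ and $G_{[0,2]}=H\times\la w\ra$. So Lemma~\ref{head} gives the case $(0,3)$. The case $(0,2)$ holds because $G_{[0,1]}$ fixes $e_5,\ldots,e_N$. For $(1,3)$, the intersection fixes $1$, so it lies in $\la\rho_2,w\ra$. But $G_{[2,3]}$ acts on $\{4,\ldots,N\}$ as the group of a polygon with edge $\{4,5\}$, so it does not contain $w$ unless $w=1$.

The $5$-cycle $(\rho_1\rho_2)^2$ and its conjugate under $\rho_3$ generate a doubly transitive group on six points that contains a $3$-cycle, namely $\Alt(6)$. Conjugating by $\rho_2$ and $\rho_3$ in turn gives $\Alt(7),\ldots,\Alt(N)$, and Lemma~\ref{gen} applies.

{\em Rank $5$.} Here we may assume that $n\geq7$, and that $q$ or $N$ is odd. Write $N=d+2+h$ with $d\geq5$ odd and $h\in\{1,2\}$. Name the points $1,\ldots,d+2,a$, together with $a'$ if $h=2$. Let $w=(a\,a')$ if $h=2$, and $w=1$ otherwise. Choose a new $b\neq0$ with $\F_p(b)=\F_q$ and $2bh\neq N$ in $\F_q$; for odd $q$, a change of sign achieves the latter. Put
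\begin{gather*}
s(i;j,k)=1-(e_a-e_i)\otimes\bigl(e_a^*-e_i^*+b(e_j^*+e_k^*)\bigr),\qquad\rho_0=s(1;2,3),\\
\rho_1=(1\,2)(3\,4)\cdots(d-2\;\;d-1)\,w,\qquad\rho_2=(2\,3)(4\,5)\cdots(d-1\;\;d),\\
\rho_3=(d\;\;d+1),\qquad\rho_4=(d+1\;\;d+2).
\end{gather*}
Then $G_{[1,2]}=D\times\la w\ra$, where $D$ is the group of a $d$-gon in which $1$ is adjacent to $2$ and $3$. Also $G_{[1,j]}=\Sym(d+j-2)\times\la w\ra$ for $j=3,4$. The cases $j=4$ of (\ref{ip}) follow from the stabilizer of $d+2$, and the case $(1,3)$ from that of $1$ and $a$. For $(0,3)$, note that $G_{[0,2]}$ preserves the form $\iota-b\alpha$ on $\F_q^N$, where $\alpha$ is now the adjacency form of the $d$-gon. For $(0,2)$, the intersection fixes $e_d$, so it lies in $\la\rho_1,w\ra$. If it were a four-group, it would contain a central involution of the dihedral group $G_{[0,1]}$. But none of $\rho_1,w,\rho_1w$ then preserves $\la e_a-e_1\ra$.

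For generation, define $u$, $T$ and $R$ for this group as in Lemma~\ref{gen}. For $i=1,2$ we have $s(i;5,3)s(i;5,4)=1+b(e_a-e_i)\otimes(e_4^*-e_3^*)$, so $b\in R$. The argument of that lemma, applied with $s(3;4,5)$, gives $R=\F_q$. It also shows that $T$ contains all multiples of the functionals in $s(3;4,5)$ and $s(3;1,2)$, and of their images under $w$. If $y\in V$ is killed by these and by the $e_3^*-e_k^*$ with $4\leq k\leq d+2$, then for some $c$,
\[y_3=\cdots=y_{d+2}=c,\qquad y_1+y_2=2c,\qquad y_a=y_{w(a)}=(1-2b)c.\]
Summing gives $(N-2bh)c=0$, so $y\in\la u\ra$. Hence all transvections with centre $u$ occur. The images of $u$ include $e_k-e_4$ for every point $k\neq4$, because $\rho_0(e_1-e_4)=e_a-e_4$. So we obtain $SL(V)$.
\end{proof}

\section{$L_n(q)$ acting without reflections}
\label{norefl}

If $-1$ is not an $n$-th power, then $L_n(q)$ contains no image of a reflection, and we need different generators. Let $q$ be odd and $n=2m\geq6$. We use $m\times m$ matrices of $2\times2$ blocks. Here $\otimes$ is the Kronecker product, the $e_{kl}$ are matrix units, and $\Sym(m)$ permutes the blocks. Let $\mu$ be a primitive element of $\F_q$, so that $\F_p(\mu^2)=\F_q$, and put
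\[M=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&\mu^{-1}\\-\mu&0\end{pmatrix},\qquad
M'=JMJ^{-1}=\begin{pmatrix}0&0\\-\mu^2&0\end{pmatrix},\]
\[d_k=(1-2e_{kk})\otimes1,\qquad N_k=\sum_{l\neq k}e_{kl},\qquad t_k=d_k+N_k\otimes M.\]
The $t_k$ are involutions, and $J^2=-1$. The $t_k$, the block permutations and $1\otimes J$ all have determinant $1$. Since $M^2=0$,
\begin{equation}\label{sq}
(t_kt_l)^2=1+2(e_{kl}-e_{lk})\otimes M\qquad(k\neq l).
\end{equation}
Each $t_k$ acts on these elements as $d_k$ does. Hence $\Lambda_j=\la t_1,\ldots,t_j\ra$ consists of the matrices
\begin{equation}\label{normal}
(1+X\otimes M)\,t_1^{a_1}\cdots t_j^{a_j},
\end{equation}
where $a_k\in\{0,1\}$ and $X$ is skew-symmetric over $\F_p$ and zero outside its first $j$ rows and columns. Also $t_1\cdots t_m=-1+X\otimes M$ with $X$ skew-symmetric over $\F_p$, so $-1\in\Lambda_m$.

\begin{lemma}\label{rows}
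Let $j<m$. If an element $g$ of $\Lambda_m\Sym(m)$ lies in $\la1\otimes J,\Lambda_j,\Sym(j)\ra$, then $g\in\pm\Lambda_j\Sym(j)$.
\end{lemma}
\begin{proof}
The last $m-j$ block rows of $g$ are those of a power of $1\otimes J$. The blocks of $g$ are upper triangular, so this power is $\pm1$. As $-1\in\Lambda_m$, we may assume that it is $1$. Write $g$ as an element (\ref{normal}) of $\Lambda_m$ times a permutation. The diagonal entries of the blocks show that the permutation lies in $\Sym(j)$ and that $a_k=0$ for $k>j$. Then the last $m-j$ rows of $X$ vanish, and so do its last $m-j$ columns.
\end{proof}

\begin{lemma}\label{gentwo}
The group $\Gamma=\la1\otimes J,\Lambda_m\ra$ is $SL_n(q)$.
\end{lemma}
\begin{proof}
Consider the element (\ref{sq}) and its conjugate under $1\otimes J$. Over $\F_q(\sqrt{-1})$, they act on blocks $k$ and $l$ as two isomorphic copies of the pair $1+2\sqrt{-1}M$, $1+2\sqrt{-1}M'$. These transvections have no common eigenvector. By Dickson's list of subgroups \cite{Dic}, they generate a subgroup of $SL_2$ of even order, which must contain $-1$. Hence $d_kd_l\in\Gamma$.

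The product of $t_k$ and its conjugate under $1\otimes J$ is $1+N_k\otimes(M-M')$. Multiplying this by its conjugate under $d_kd_l$ gives $1+2e_{kl}\otimes(M-M')$. So the additive group
\[\{Y\mid1+e_{kl}\otimes Y\in\Gamma\mbox{ for all }k\neq l\}\]
contains the invertible matrix $M-M'$. For distinct $k,l,j$, conjugation by $(t_lt_j)^2$ takes $1+e_{kl}\otimes Y$ to $1+e_{kl}\otimes Y+2e_{kj}\otimes YM$. So this additive group is closed under right multiplication by $M$, and likewise by $M'$. These two matrices generate the ring of all $2\times2$ matrices over $\F_q$. Hence $\Gamma$ contains all block elementary matrices, and they generate $SL_n(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(b)]
We work with images in $L_n(q)$. First take $\rho_0=1\otimes J$, $\rho_1=t_1$ and $\rho_j=(j-1\;\;j)$ for $2\leq j\leq m$. Then $G_{[1,j]}$ is the image of $\Lambda_j\Sym(j)$, and Lemma~\ref{gentwo} gives generation. Condition (\ref{ip}) is clear for $i\geq2$, and follows from Lemma~\ref{rows} for $i=0$. For $i=1$ it holds because, by (\ref{normal}), no non-trivial element of $\Lambda_{m-1}$ is a scalar multiple of a permutation. So we have rank $m+1$, with $p_k=3$ for $k\geq3$. Lemma~\ref{reduce} gives all ranks from $5$ to $m+1$.

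For rank $4$, keep $\rho_0,\rho_1$ and take $\rho_2=(1\,2)(3\,4)\cdots$ and $\rho_3=(2\,3)(4\,5)\cdots$. These generate a transitive dihedral group $D$, so Lemma~\ref{gentwo} applies again. The groups $G_{[1,3]}$, $G_{[1,2]}$ and $G_{[0,2]}$ are the images of $\Lambda_mD$, $\Lambda_2\la\rho_2\ra$ and $\la\rho_0,\Lambda_2\ra\la\rho_2\ra$. The case $(1,3)$ of (\ref{ip}) follows as before. The cases $(0,2)$ and $(0,3)$ follow from Lemma~\ref{rows} with $j=1$ and $j=2$, since $D\cap\Sym(2)\leq\la\rho_2\ra$. Rank $3$ is known.
\end{proof}

Three questions are not settled here for $n\geq5$. First, we do not know whether rank $5$ occurs when $q$ is even and $n\geq7$ is odd; all other ranks from $3$ to $n-1$ do. Second, for odd $q$ and even $n$ with $6\leq n\leq16$, our argument gives only $r\leq n/2+8$, although a polytope of rank at least $n$ would need two generators with anticommuting lifts. Third, when $n\geq18$ and $-1$ is not an $n$-th power in $\F_q$, we have shown only that the highest rank lies between $n/2+1$ and $n-1$.

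\end{document}
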